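\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gld}{gldim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Uncomputability of the dimensions of quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum torus is an algebra generated by finitely many invertible elements that commute up to scalars. Its Krull and global dimensions coincide, and C. Brookes identified their common value with the largest rank of a commuting group of monomials. This value, and the Gelfand--Kirillov dimensions of the simple modules, have been computed only for special families. We show that they cannot be computed in general, and we find the exact number of parameters at which the problem becomes unsolvable. With at most two independent parameters, the dimension is given by the rank of a matrix pencil. With three, computing it is equivalent to Hilbert's tenth problem over $\QQ$, and every computably enumerable set is the jump locus of the dimension in a linear family of simple quantum tori. With more parameters, it is undecidable whether a simple quantum torus is hereditary, and whether its simple modules all have the same Gelfand--Kirillov dimension. The main step is an explicit reduction of the isotropic subspace problem for any number of bilinear forms to the same problem for three alternating forms. We also show that the global dimension of a filtered deformation of a polynomial algebra is not computable.
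\end{abstract}
\maketitle

\section{Introduction}\label{sec-int}

\subsection{Introduction}\label{subsec-int}

This paper concerns the problem of determining the dimensions of a quantum torus from its defining relations. We begin by fixing the algebras and the way they are presented.

Let $\kk$ be a field that is not algebraic over a finite field. Then $\kk^\times$ contains an infinite sequence $p_1,p_2,\ldots$ of multiplicatively independent elements, which we fix. In characteristic $0$ one can take the prime numbers.

\begin{definition}\label{def-torus}
1) Let $q_{ij}\in\kk^\times$, $i,j\in[1,n]$, satisfy $q_{ii}=q_{ij}q_{ji}=1$. The quantum torus of rank $n$ with these parameters is the $\kk$-algebra $T$ generated by $X_1^{\pm1},\ldots,X_n^{\pm1}$ subject to $X_iX_j=q_{ij}X_jX_i$.

2) Let $G\subset\kk^\times$ be the group generated by the $q_{ij}$. Choose an embedding of $G$ modulo torsion into some $\ZZ^r$. The coordinates of the $q_{ij}$ form alternating integer matrices $\Omega_1,\ldots,\Omega_r$. We say that $T$ has at most $r$ parameters, and we call the $\Omega_l$ exponent matrices of $T$.

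3) Given alternating integer $n\times n$ matrices $\Omega_1,\ldots,\Omega_r$, we write $T(\Omega_1,\ldots,\Omega_r)$ for the quantum torus with $q_{ij}=\prod_l p_l^{(\Omega_l)_{ij}}$. \hfill$\diamond$
\end{definition}

J. McConnell and J. Pettit \cite{MP} proved that the Krull and global dimensions of $T$ are equal. We denote this number by $\dim T$. C. Brookes \cite{Br} proved their conjecture that $\dim T$ is the largest rank of a subgroup of $\ZZ^n$ whose monomials commute. This is a maximum over infinitely many subgroups, and it does not provide a way to find $\dim T$ from the $q_{ij}$. Values and bounds for particular families are given in \cite{MP, AG, G1, BGMM}.

A related problem is to determine the set
\[ \VV(T)=\{\GK M : M \text{ is a simple } T\text{-module}\} \]
of Gelfand--Kirillov dimensions of simple modules. McConnell and Pettit showed that $\VV(T)=\{n-1\}$ when $\dim T=1$, and considered whether a simple quantum torus can have simple modules of different dimensions \cite[\S6]{MP}. A. Gupta \cite{G0} showed that it can. The problem of describing $\VV(T)$ is taken up in \cite{G2, GA}, with answers in special cases such as $\dim T=n-1$.

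We prove that neither problem has an algorithmic solution. By Brookes's theorem, the question is one about common isotropic subspaces of alternating forms over $\QQ$. Such subspaces were studied by J. Buhler, R. Gupta and J. Harris \cite{BGH}. The closest earlier work on computing them is that of X. Bei, S. Chen, J. Guan, Y. Qiao and X. Sun \cite{BCGQS}, in which the number of forms is unbounded. They showed that finding the largest dimension of such a subspace is NP-hard. They also showed, assuming the generalized Riemann hypothesis, that detecting an isotropic plane over $\QQ$ is at least as hard as quadratic residuosity.

\subsection{Main results}\label{subsec-mai}

We first record the case of two parameters. The linear algebra behind it is classical and can be read off from the classification of pairs of alternating forms \cite{Sch}. We include a short proof in order to locate the threshold.

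\begin{proposition}\label{two}
Let $T$ be a quantum torus of rank $n$ with exponent matrices $\Omega_1,\Omega_2$. Let $2\rho$ be the rank of $\Omega_1+\tau\Omega_2$ over the field $\QQ(\tau)$. Then $\dim T=n-\rho$ and $\min\VV(T)=\rho$.
\end{proposition}

Our main theorem says that one more parameter makes the problem unsolvable. Recall that Hilbert's tenth problem over $\QQ$ asks for an algorithm deciding whether an integer polynomial has a rational zero.

\begin{theorem}\label{three}
1) The problem of computing $\dim T(\Omega_1,\Omega_2,\Omega_3)$ from the three matrices is Turing equivalent to Hilbert's tenth problem over $\QQ$. The same is true for $\min\VV(T(\Omega_1,\Omega_2,\Omega_3))$. Hence no algorithm computes either number.

2) For every computably enumerable set $S\subset\ZZ$, there exist $n,d$ and alternating integer $n\times n$ matrices $\Omega_1,\Omega_2,\Omega_3,\Omega_3'$ with the following property. For all $t\in\ZZ$, the quantum torus $T_t=T(\Omega_1,\Omega_2,\Omega_3+t\Omega_3')$ is simple, and
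\[ \dim T_t=n-\min\VV(T_t)=\begin{cases} d+1, & t\in S,\\ d, & t\notin S.\end{cases} \]
\end{theorem}

When more parameters are allowed, the jump can be made a fixed proportion of the rank.

\begin{theorem}\label{gap}
For every computably enumerable set $S\subset\ZZ$ there is an integer $w$ with the following property. For each $N\geq2$, there is a family of simple quantum tori $T_t=T(\Omega_1+t\Omega_1',\ldots,\Omega_r+t\Omega_r')$, $t\in\ZZ$, of rank $n=wN$, such that

1) if $t\notin S$, then $\dim T_t=1$ and $\VV(T_t)=\{n-1\}$;

2) if $t\in S$, then $\dim T_t=N$ and $\{n-N,\,n-1\}\subset\VV(T_t)$.
\end{theorem}

Take $S$ to be noncomputable. It follows that no algorithm approximates $\dim T$ within a constant factor. It also follows that no algorithm decides whether a simple quantum torus is hereditary, or whether all its simple modules have the same Gelfand--Kirillov dimension.

The same constructions strengthen the hardness results of \cite{BCGQS}.

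\begin{corollary}\label{forms}
1) The largest dimension of a common isotropic subspace of three alternating forms is uncomputable over $\QQ$, and is NP-hard to compute over each finite field.

2) It is undecidable whether finitely many alternating forms over $\QQ$ have a common isotropic plane.

3) The largest rank of an abelian subgroup is uncomputable for finitely generated torsion-free nilpotent groups of class two whose commutator subgroup has rank at most three.
\end{corollary}

Finally, we consider algebras in which the generators are not inverted. Over PBW algebras, Gr\"obner bases compute free resolutions and Gelfand--Kirillov dimensions of modules (see \cite{Lev}). For certain graded algebras they also compute the global dimension \cite{GI}. The latter is impossible without a grading.

\begin{theorem}\label{ore}
Assume that $\kk$ has characteristic $0$. For every computably enumerable set $S\subset\ZZ$, there exist $n$ and a family of iterated Ore extensions $A_t$ of $\kk$, $t\in\ZZ$, such that

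1) the coefficients of the defining relations of $A_t$ are integer polynomials in $t$;

2) $A_t$ is a filtered deformation of a polynomial algebra in $n$ variables;

3) $\gld A_t=n$ if $t\in S$, and $\gld A_t=n-1$ if $t\notin S$.
\end{theorem}

Our reductions are elementary. To deduce undecidability from them we use the recent negative solution of Hilbert's tenth problem over $\QQ$ by OpenAI \cite{OAI}. For the families of fixed rank we use the Diophantine definition of $\ZZ$ in $\QQ$ by M. Bhargava and A. Burungale \cite{BB}. The equivalence in 1) of Theorem \ref{three}, and Theorem \ref{ore}, do not depend on these two preprints. For two parameters we determine only the least element of $\VV(T)$, not the whole set.

\subsection{Reduction procedure}\label{subsec-pro}

We outline the proof of Theorem \ref{three}. A Diophantine equation is first replaced by quadratic forms $b_1,\ldots,b_s$ on a rational vector space $W$, whose nontrivial common zeros detect its solutions. We then define three alternating forms on
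\[ V=W^{2s}\oplus(W^*)^{2s-1}. \]
The first two do not involve the $b_j$. They pair the $i$-th copy of $W^*$ with the $i$-th and the $(i+1)$-st copies of $W$, respectively. The third uses $b_j$ to pair the $j$-th copy of $W$ with the $(2s+1-j)$-th copy.

An isotropic subspace of $V$ has a space of leading coefficients in each copy of $W$. If the subspace is large, the first two forms force these $2s$ spaces to have a large intersection. The third form is supported on an antidiagonal, so it can be evaluated on leading coefficients. It forces every $b_j$ to vanish on the intersection.

That three maps can encode arbitrary projective varieties is a known phenomenon for quiver Grassmannians, by work of M. Reineke \cite{Re} and C. Ringel \cite{Ri}. There the dimension vector is prescribed. Here the point is to control the maximal dimension of an isotropic subspace.

\subsection{Notation}\label{subsec-not}

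We write $[1,n]=\{1,\ldots,n\}$. Let $b_1,\ldots,b_s$ be bilinear forms on a finite dimensional vector space $W$. A subspace $I\subset W$ is isotropic if $b_j(x,y)=0$ for all $x,y\in I$ and all $j$. The largest dimension of an isotropic subspace is denoted by $\alpha(b_1,\ldots,b_s)$. For alternating forms, the radical is the set of vectors orthogonal to all of $W$ for every form. Integer matrices are regarded as bilinear forms over $\QQ$. The annihilator of $I$ in $W^*$ is denoted by $I^0$.

\section{Quantum tori}\label{sec-tori}

In this section $T$ is a quantum torus of rank $n\geq1$ with exponent matrices $\Omega_1,\ldots,\Omega_r$. Modules are right modules.

\subsection{Preliminaries}

The monomials $X^a=X_1^{a_1}\cdots X_n^{a_n}$, $a\in\ZZ^n$, form a basis of $T$. They satisfy
\[ X^aX^b=\chi(a,b)X^bX^a,\qquad \chi(a,b)=\prod_{i,j}q_{ij}^{a_ib_j}. \]
We call a subgroup $B\subset\ZZ^n$ commuting if $\chi(B,B)=1$. The next theorem collects the known results that we need. Part 1) is from \cite{MP}, and parts 2) and 3) are from \cite{Br}; see also \cite{G2}.

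\begin{theorem}\label{known}
1) The algebra $T$ is simple if and only if no monomial $X^a$ with $a\neq0$ is central.

2) The Krull dimension and the global dimension of $T$ both equal the largest rank of a commuting subgroup of $\ZZ^n$.

3) Every nonzero finitely generated $T$-module $M$ satisfies $\GK M\geq n-\dim T$.
\end{theorem}

\begin{lemma}\label{dim-alpha}
One has $\dim T=\alpha(\Omega_1,\ldots,\Omega_r)$. If the radical of $\Omega_1,\ldots,\Omega_r$ is zero, then $T$ is simple.
\end{lemma}

\begin{proof}
The image of $\chi(a,b)$ in $\ZZ^r$ is $(\Omega_1(a,b),\ldots,\Omega_r(a,b))$. So a commuting subgroup spans an isotropic subspace, and the exponent of a central monomial lies in the radical. Conversely, let $I\subset\QQ^n$ be isotropic, and let $e$ be the order of the torsion subgroup of $G$. Then $e(I\cap\ZZ^n)$ is a commuting subgroup of rank $\dim I$. Now apply 1) and 2) of Theorem \ref{known}.
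\end{proof}

\subsection{Simple modules}

The following construction of induced modules is standard (compare \cite{G2}).

\begin{lemma}\label{induced}
If $B$ is a commuting subgroup that is maximal under inclusion, then $n-\rk B\in\VV(T)$. Consequently $\min\VV(T)=n-\dim T$.
\end{lemma}

\begin{proof}
The monomials $X^b$, $b\in B$, span a commutative Laurent polynomial algebra $C$. Choose an algebra homomorphism $\varepsilon:C\to\kk$ and put $M=\kk\otimes_CT$. Then $M$ has a basis $m_a=1\otimes X^a$, where $a$ runs over representatives of $\ZZ^n/B$, and
\[ m_aX^b=\chi(a,b)\varepsilon(X^b)m_a,\qquad b\in B. \]
If $m_a$ and $m_{a'}$ afford the same character of $C$, then $B+\ZZ(a-a')$ is commuting, so $a-a'\in B$. Thus these characters are pairwise distinct, and every nonzero submodule of $M$ contains some $m_a$. The monomials permute the lines $\kk m_a$ transitively, so $M$ is simple. Its growth is that of the group $\ZZ^n/B$, whence $\GK M=n-\rk B$.

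A commuting subgroup of the largest rank is contained in a maximal one, of the same rank. The last assertion therefore follows from 2) and 3) of Theorem \ref{known}.
\end{proof}

\section{Isotropic subspaces}\label{sec-iso}

All vector spaces in this section are finite dimensional. The base field is $\QQ$, except in \S\ref{subsec-three}, where it is arbitrary.

\subsection{Two forms}

\begin{lemma}\label{pencil}
Let $\omega_1,\omega_2$ be alternating forms on a space $V$ of dimension $n$. Let $2\rho$ be the rank of $\omega_\tau=\omega_1+\tau\omega_2$ over $\QQ(\tau)$. Then $\alpha(\omega_1,\omega_2)=n-\rho$.
\end{lemma}

\begin{proof}
An isotropic subspace is isotropic for $\omega_\tau$ after extension of scalars, so $\alpha\leq n-\rho$.

We prove the reverse inequality by induction on $n$, the case $n=0$ being trivial. We find subspaces $0\neq I\subset I'\subset V$ such that $I$ is orthogonal to $I'$ for both forms. Let $\bar n$ and $\bar\rho$ be the invariants of the induced forms on $I'/I$. The preimage of an isotropic subspace of $I'/I$ is isotropic. So it suffices to arrange that $\dim I+\bar n-\bar\rho=n-\rho$.

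Case 1: $\omega_1(v,\cdot)=0$ for some $v\neq0$. Let $I=\QQ v$ and let $I'$ be the kernel of $\omega_2(v,\cdot)$. If $I'=V$, then $\bar n=n-1$ and $\bar\rho=\rho$. Otherwise $v$ is not in the radical of $\omega_\tau$, and $I'$ spans its orthogonal space for $\omega_\tau$. Splitting off a hyperbolic plane containing $v$ gives $\bar n=n-2$ and $\bar\rho=\rho-1$.

Case 2: $\omega_1$ is nondegenerate, so that $n=2\rho$. Define $R$ by $\omega_2(x,y)=\omega_1(Rx,y)$. Then $\omega_1(Rx,y)=\omega_1(x,Ry)$, and hence $\omega_1(R^ix,x)=0$ for all $x$ and $i\geq0$. For $v\neq0$, the span $I$ of the vectors $R^iv$ is therefore isotropic for $\omega_1$. Let $I'$ be its orthogonal space for $\omega_1$. Since $RI\subset I$, also $\omega_2(I,I')=0$. The form $\omega_1$ is nondegenerate on $I'/I$, so $\bar n=2\bar\rho=n-2\dim I$.

In each case $\dim I+\bar n-\bar\rho=n-\rho$.
\end{proof}

\subsection{Three forms}\label{subsec-three}

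Let $b_1,\ldots,b_s$, $s\geq1$, be arbitrary bilinear forms on a space $W$ of dimension $w$. Put $V=W^{2s}\oplus(W^*)^{2s-1}$. Write its elements as pairs $(x,\varphi)$, with $x=(x_1,\ldots,x_{2s})$ and $\varphi=(\varphi_1,\ldots,\varphi_{2s-1})$.

\begin{definition}\label{def-three}
The alternating forms associated to $b_1,\ldots,b_s$ are the forms $\omega_1,\omega_2,\omega_3$ on $V$ given by
\begin{align*}
\omega_1((x,\varphi),(y,\psi))&=\sum_{i=1}^{2s-1}\big(\psi_i(x_i)-\varphi_i(y_i)\big),\\
\omega_2((x,\varphi),(y,\psi))&=\sum_{i=1}^{2s-1}\big(\psi_i(x_{i+1})-\varphi_i(y_{i+1})\big),\\
\omega_3((x,\varphi),(y,\psi))&=\sum_{j=1}^{s}\big(b_j(x_j,y_{2s+1-j})-b_j(y_j,x_{2s+1-j})\big).
\end{align*}
\hfill$\diamond$
\end{definition}

Only $\omega_3$ depends on the $b_j$, and it does so linearly. If the $b_j$ have integer matrices in some basis of $W$, then so do $\omega_1,\omega_2,\omega_3$ in the corresponding basis of $V$.

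\begin{lemma}\label{chain}
For subspaces $U_1,\ldots,U_m$ of $W$,
\[ \sum_{i=1}^m\dim U_i-\sum_{i=1}^{m-1}\dim(U_i+U_{i+1})\leq\dim(U_1\cap\cdots\cap U_m). \]
\end{lemma}

\begin{proof}
Let $E_i=U_1\cap\cdots\cap U_i$. Since $E_i\subset U_i$,
\begin{align*}
\dim E_{i+1}-\dim E_i&=\dim U_{i+1}-\dim(E_i+U_{i+1})\\
&\geq\dim U_{i+1}-\dim(U_i+U_{i+1}).
\end{align*}
Sum over $i\in[1,m-1]$.
\end{proof}

\begin{theorem}\label{universal}
The radical of $\omega_1,\omega_2,\omega_3$ is zero, and
\[ \alpha(\omega_1,\omega_2,\omega_3)=(2s-1)w+\alpha(b_1,\ldots,b_s). \]
\end{theorem}

\begin{proof}
Let $(x,\varphi)$ lie in the radical. Pairing it with all $(0,\psi)$ under $\omega_1$ and $\omega_2$ gives $x=0$. Pairing it with all $(y,0)$ under $\omega_1$ gives $\varphi=0$.

If $E\subset W$ is isotropic for the $b_j$, then $E^{2s}\oplus(E^0)^{2s-1}$ is isotropic for the three forms. Its dimension is $(2s-1)w+\dim E$, which proves one inequality.

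Conversely, let $I\subset V$ be isotropic. Let $U\subset W^{2s}$ be its image under the first projection, and let $K=\{\varphi:(0,\varphi)\in I\}$. Define the spaces of leading coefficients
\begin{align*}
U_i&=\{x_i : x\in U,\ x_l=0\text{ for } l<i\}\subset W, && i\in[1,2s],\\
K_i&=\{\varphi_i : \varphi\in K,\ \varphi_l=0\text{ for } l>i\}\subset W^*, && i\in[1,2s-1].
\end{align*}
The two orders are opposite. These spaces are the successive quotients of filtrations of $U$ and $K$, so
\begin{equation}\label{eq-dimI}
\dim I=\dim U+\dim K=\sum_{i=1}^{2s}\dim U_i+\sum_{i=1}^{2s-1}\dim K_i.
\end{equation}

We first use $\omega_1$ and $\omega_2$. Since they vanish on $I$,
\[ \sum_{l}\varphi_l(x_l)=0\quad\text{and}\quad\sum_l\varphi_l(x_{l+1})=0,\qquad x\in U,\ \varphi\in K. \]
Suppose that $\varphi_l=0$ for $l>i$. If $x_l=0$ for $l<i$, the first sum reduces to $\varphi_i(x_i)$. If $x_l=0$ for $l<i+1$, the second reduces to $\varphi_i(x_{i+1})$. Hence $K_i\subset(U_i+U_{i+1})^0$, and
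\[ \dim K_i\leq w-\dim(U_i+U_{i+1}). \]
Put $E=U_1\cap\cdots\cap U_{2s}$. By \eqref{eq-dimI} and Lemma \ref{chain},
\begin{equation}\label{eq-bound}
\dim I\leq(2s-1)w+\dim E.
\end{equation}

We now use $\omega_3$ to show that $E$ is isotropic. Let $u,v\in E$ and $j\in[1,s]$. As $u\in U_j$ and $v\in U_{2s+1-j}$, there are $x,y\in U$ with
\begin{align*}
&x_j=u, && x_l=0\ \text{ for } l<j,\\
&y_{2s+1-j}=v, && y_l=0\ \text{ for } l<2s+1-j.
\end{align*}
The form $\omega_3$ depends only on the first components of its arguments, and it vanishes on $I$. Therefore
\[ \sum_{l=1}^s b_l(x_l,y_{2s+1-l})=\sum_{l=1}^s b_l(y_l,x_{2s+1-l}). \]
The right side is zero, because $y_l=0$ for $l\leq s$. On the left side, $x_l=0$ if $l<j$, and $y_{2s+1-l}=0$ if $l>j$. Only the term $b_j(u,v)$ remains, so $b_j(u,v)=0$. Thus $\dim E\leq\alpha(b_1,\ldots,b_s)$, and \eqref{eq-bound} finishes the proof.
\end{proof}

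\begin{example}\label{ex-witt}
For an integer $a\neq0$, let $T_a$ be the quantum torus with relations
\[ XZ=p_1ZX,\qquad YZ=p_2ZY,\qquad XY=p_3^{\,a}YX. \]
It has dimension $1$. Apply Theorem \ref{universal} with $s=1$ and $b_1$ the diagonal form with entries $a_1,\ldots,a_w$. By Lemma \ref{dim-alpha},
\[ \dim(T_{a_1}\otimes\cdots\otimes T_{a_w})=w+\text{(Witt index of $b_1$ over $\QQ$)}. \]
For instance, let $c>0$. Then $T_1\otimes T_1\otimes T_{-c}$ has global dimension $4$ if $c$ is a sum of two rational squares, and $3$ otherwise. \hfill$\diamond$
\end{example}

\subsection{Amplification}\label{subsec-amp}

Let $b_1,\ldots,b_s$ be symmetric bilinear forms on $W=\QQ^w$, where $w\geq2$. Let $N\geq2$. We regard $x=(x_1,\ldots,x_N)\in W^N$ as the linear map $\QQ^N\to W$ given by $x(\xi)=\sum_i\xi_ix_i$. Let $\mathcal{F}_N$ be the family of alternating forms on $W^N$ consisting of
\begin{align}
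&e(x_i,y_j)+e(x_j,y_i), && 1\leq i\leq j\leq N,\label{eq-F1}\\
&b_l(x_i,y_j)-b_l(x_j,y_i), && 1\leq i<j\leq N,\ l\in[1,s].\label{eq-F2}
\end{align}
Here $e$ runs over the standard basis of the alternating forms on $W$.

\begin{lemma}\label{planes}
Two linearly independent vectors $x,y\in W^N$ are orthogonal for $\mathcal{F}_N$ if and only if $x,y\in(\QQ u)^N$ for some $u\neq0$ with $b_l(u,u)=0$ for all $l$. Consequently

1) $\alpha(\mathcal{F}_N)=N$ if such a vector $u$ exists, and $\alpha(\mathcal{F}_N)=1$ otherwise;

2) if $x$ has rank at least $2$, then the vectors orthogonal to $x$ are its multiples;

3) the radical of $\mathcal{F}_N$ is zero.
\end{lemma}

\begin{proof}
The forms \eqref{eq-F1} vanish on $(x,y)$ if and only if $x(\xi)\wedge y(\xi)=0$ for all $\xi\in\QQ^N$. Assume that this holds.

Suppose that $x$ has rank at least $2$. For $\xi\notin\ker x$, write $y(\xi)=c(\xi)x(\xi)$. If $x(\xi)$ and $x(\eta)$ are independent, then $c(\xi)=c(\xi+\eta)=c(\eta)$. If they are dependent, we compare both with a third vector whose image is independent of theirs. So $c$ is constant. The complement of $\ker x$ spans $\QQ^N$, hence $y=cx$, a contradiction.

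Thus $x$ has rank $1$, and by symmetry so does $y$. Choosing $\xi$ outside both kernels shows that they have the same image $\QQ u$. Write $x_i=\lambda_iu$ and $y_i=\mu_iu$. The forms \eqref{eq-F2} then take the values $(\lambda_i\mu_j-\lambda_j\mu_i)b_l(u,u)$. Since $x$ and $y$ are independent, these all vanish if and only if $b_l(u,u)=0$ for all $l$. The same formulas prove the converse.

The line $\QQ u$ is determined by $x$. So an isotropic subspace of dimension at least $2$ lies in a single space $(\QQ u)^N$, which is itself isotropic. This gives 1), and 2) is immediate. Finally, the space orthogonal to a nonzero vector has dimension at most $N<wN$, which gives 3).
\end{proof}

\section{Uncomputability}\label{sec-unc}

We return to the field $\kk$ and the elements $p_l$ of \S\ref{subsec-int}.

\subsection{Diophantine sets}

We use the following results.

\begin{theorem}\label{H10}
1) {\rm(Davis, Putnam, Robinson, Matiyasevich; see \cite{Ma})} For every computably enumerable $S\subset\ZZ$, there is $P\in\ZZ[t,y_1,\ldots,y_m]$ such that $t\in S$ if and only if $P(t,\cdot)$ has a zero in $\ZZ^m$.

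2) {\rm\cite{OAI}} No algorithm decides whether an integer polynomial has a rational zero.

3) {\rm\cite[Theorem A]{BB}} The set $\ZZ\subset\QQ$ is the projection of the set of rational solutions of a finite system of polynomial equations over $\QQ$.
\end{theorem}

A system of equations over $\QQ$ can be combined into one by taking a sum of squares. So by 3), statement 1) remains true with $\QQ^m$ in place of $\ZZ^m$, for a different polynomial $P$.

The use of a Pell equation in the next proof is a known device for passing to homogeneous equations. It is attributed to R. M. Robinson (see \cite{Sm}).

\begin{lemma}\label{quadrics}
From $P\in\ZZ[t,y_1,\ldots,y_m]$ one can compute $w\geq2$ and symmetric $w\times w$ matrices $b_1(t),\ldots,b_s(t)$, whose entries are integer polynomials in $t$ of degree at most $1$, such that for all $t\in\ZZ$,
\[ \alpha(b_1(t),\ldots,b_s(t))=\begin{cases}1 & \text{if $P(t,\cdot)$ has a zero in $\QQ^m$},\\ 0&\text{otherwise.}\end{cases} \]
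\end{lemma}

\begin{proof}
Introduce an unknown for $t$ and for each intermediate sum and product in an evaluation of $P$. The equation $P(t,y)=0$ becomes a system
\[ x_1=t,\qquad f_1(x)=\cdots=f_k(x)=0 \]
in unknowns $x=(x_1,\ldots,x_h)$. Here the $f_i$ are integer polynomials of degree at most $2$ that do not involve $t$. Consider the following quadratic forms in the $w=h+7$ variables $x,z,u,v,g_1,\ldots,g_4$:
\[ z(x_1-tz),\qquad z^2f_i(x/z),\qquad u^2-2v^2-z^2,\qquad u^2-\sum_ix_i^2-\sum_jg_j^2. \]
Let $b_1(t),\ldots,b_s(t)$ be the matrices of their polar forms.

Take a rational common zero with $z=0$. Then $u=v=0$, because $\sqrt2$ is irrational. The last form then gives $x=0$ and $g=0$. So an isotropic subspace meets the hyperplane $z=0$ trivially, and has dimension at most $1$. Moreover, a nonzero common zero can be scaled to have $z=1$, and it then solves the system.

Conversely, let $x$ be a rational solution of the system, and put $z=1$. The equation $u^2-2v^2=1$ has integer solutions with $u$ arbitrarily large. Choose one with $u^2\geq\sum_ix_i^2$. Every nonnegative rational number is a sum of four rational squares, so suitable $g_j$ exist. This gives an isotropic line.
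\end{proof}

\subsection{Proofs of the results on quantum tori}\label{subsec-proofs}

\noindent{\bf Proof of Proposition \ref{two}}: Combine Lemmas \ref{dim-alpha}, \ref{induced} and \ref{pencil}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{three}}: By Lemma \ref{induced}, it is enough to treat $\dim T$.

Given $P$, let $b_1(t),\ldots,b_s(t)$ be as in Lemma \ref{quadrics}. The associated alternating forms of Definition \ref{def-three} have integer matrices $\Omega_1$, $\Omega_2$ and $\Omega_3+t\Omega_3'$ of size $n=(4s-1)w$. These can be computed from $P$. Put $d=(2s-1)w$. By Theorem \ref{universal} and Lemma \ref{dim-alpha}, the quantum torus $T_t$ is simple, and
\begin{equation}\label{eq-jump}
\dim T_t=\begin{cases}d+1&\text{if $P(t,\cdot)$ has a rational zero},\\ d&\text{otherwise.}\end{cases}
\end{equation}
Choosing $P$ to define $S$ over $\QQ$ proves 2).

Applied to polynomials that do not involve $t$, formula \eqref{eq-jump} reduces Hilbert's tenth problem over $\QQ$ to the computation of $\dim T$. In the other direction, Lemma \ref{dim-alpha} shows that $\dim T(\Omega_1,\Omega_2,\Omega_3)\geq k$ if and only if the equations
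\[ YX=1_k,\qquad X^{\mathsf T}\Omega_lX=0\quad(l=1,2,3) \]
have a solution in rational matrices $X$ and $Y$ of sizes $n\times k$ and $k\times n$. So $n$ queries to Hilbert's tenth problem over $\QQ$ determine $\dim T$. This proves the equivalence in 1). Uncomputability follows from 2) of Theorem \ref{H10}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{gap}}: Let $P$ define $S$ over $\QQ$, and let $w$ and $b_l(t)$ be as in Lemma \ref{quadrics}. The forms of the family $\mathcal{F}_N$ built from the $b_l(t)$ have integer matrices of degree at most $1$ in $t$. Let $T_t$ be the quantum torus with these exponent matrices. By Lemmas \ref{dim-alpha} and \ref{planes}, it is simple of rank $n=wN$. Its dimension is $N$ for $t\in S$ and $1$ for $t\notin S$.

Let $t\notin S$. Every simple module has Gelfand--Kirillov dimension at least $n-1$, by 3) of Theorem \ref{known}. The domain $T_t$ has Gelfand--Kirillov dimension $n$ and is not a division ring. A simple module is therefore a proper quotient of $T_t$, and has dimension at most $n-1$. Hence $\VV(T_t)=\{n-1\}$.

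Let $t\in S$. Lemma \ref{induced} gives $n-N\in\VV(T_t)$. Let $x=(e_1,e_2,0,\ldots,0)\in(\ZZ^w)^N$, where $e_1,e_2$ are standard basis vectors. This vector is primitive, and it has rank $2$ as a linear map. By 2) of Lemma \ref{planes}, $\ZZ x$ is a maximal commuting subgroup. So $n-1\in\VV(T_t)$, again by Lemma \ref{induced}. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{forms}}: 1) The assertion over $\QQ$ follows from Theorem \ref{three} and Lemma \ref{dim-alpha}. Over any field, the independence number of a graph equals $\alpha$ of the elementary alternating forms attached to its edges \cite{BCGQS}. Definition \ref{def-three} turns these into three forms in polynomial time, and Theorem \ref{universal} gives NP-hardness.

2) Use Lemmas \ref{quadrics} and \ref{planes} with $N=2$, together with 2) of Theorem \ref{H10}.

3) Given $\Omega_1,\Omega_2,\Omega_3$, let $\beta:\ZZ^n\times\ZZ^n\to\ZZ^3$ be the bilinear map defined by their strictly upper triangular parts. Give $\ZZ^n\times\ZZ^3$ the group law
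\[ (a,c)(a',c')=(a+a',\,c+c'+\beta(a,a')). \]
The subgroup $0\times\ZZ^3$ is central, and the commutator map is $(\Omega_1,\Omega_2,\Omega_3)$. So the largest rank of an abelian subgroup is $3+\alpha(\Omega_1,\Omega_2,\Omega_3)$, and 1) applies. \hfill$\square$

\begin{remark}
Let $\kk=\QQ$, let $S$ be noncomputable, and assume that ZFC is consistent. For $t\in S$, the inequality $\dim T_t>d$ in Theorem \ref{three} is provable by exhibiting a commuting subgroup. The integers $t$ for which ZFC proves $\dim T_t=d$ therefore form a computably enumerable subset of $\ZZ\setminus S$, and this subset must be proper. So there is a simple quantum torus, whose parameters are products of powers of $2$, $3$ and $5$, for which the value of the global dimension is not provable in ZFC. \hfill$\diamond$
\end{remark}

\subsection{Proof of Theorem \ref{ore}}\label{subsec-ore}

Assume that $\kk$ has characteristic $0$. We use the following facts from \cite[Chapter 2]{Bj}. Let $A$ be a nonnegatively filtered algebra whose associated graded algebra is a polynomial algebra in $n$ variables of positive degrees. Then $A$ is noetherian and $\gld A\leq n$. For every nonzero finitely generated module $M$,
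\begin{align}
\min\{i:\Ext^i_A(M,A)\neq0\}&=n-\GK M,\label{eq-CM}\\
\GK\Ext^i_A(M,A)&\leq n-i.\label{eq-Aus}
\end{align}

Every integer $y$ has the form $d_1^2-d_2^2-d_3^2$ with positive integers $d_i$. Indeed, choose $d_3$ so that $y+d_3^2$ is odd and at least $3$, and write this number as a difference of consecutive squares. By 1) of Theorem \ref{H10}, there is therefore $F\in\ZZ[t,z_1,\ldots,z_m]$ such that $t\in S$ if and only if
\begin{equation}\label{eq-F}
F(t,d_1^2,\ldots,d_m^2)=0\quad\text{for some positive integers } d_1,\ldots,d_m.
\end{equation}

The Casimir element $C=(h+1)^2+4fe$ of $U(\mathfrak{sl}_2)$ acts on the simple module of dimension $d$ by the scalar $d^2$. Let $R=U(\mathfrak{sl}_2)^{\otimes m}$, with Casimir elements $C_1,\ldots,C_m$. Define
\[ A_t=R[x][y;\delta],\qquad \delta(R)=0,\quad \delta(x)=F(t,C_1,\ldots,C_m). \]
The map $\delta$ is a derivation of $R[x]$, because $\delta(x)$ is central. Since $U(\mathfrak{sl}_2)$ is an iterated Ore extension of $\kk$, so is $A_t$. Give the generators of $R$ degree $1$, and give $x$ and $y$ degree $1+\deg F$. The associated graded algebra is then a polynomial algebra in $n=3m+2$ variables. This proves 1) and 2).

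Let $t\in S$, and choose $d_i$ as in \eqref{eq-F}. The tensor product of the simple $\mathfrak{sl}_2$-modules of dimensions $d_i$ becomes an $A_t$-module when $x$ and $y$ act by zero. By \eqref{eq-CM}, $\gld A_t=n$.

Let $t\notin S$. We claim that $A_t$ has no nonzero finite dimensional module, on either side. On such a module, the central elements $C_i$ would have a common eigenspace, with eigenvalues $d_i^2$ for some positive integers $d_i$. This eigenspace is a submodule. Taking the trace of $yx-xy$ on it gives \eqref{eq-F}, a contradiction.

By \eqref{eq-Aus}, the module $\Ext^n_{A_t}(M,A_t)$ is finite dimensional for every finitely generated $M$, so it is zero. As $A_t$ is noetherian of global dimension at most $n$, it follows that $\gld A_t\leq n-1$. On the other hand, $\kk[x]$ is a left $A_t$-module, on which $R$ acts through its augmentation and $y$ acts as $F(t,1,\ldots,1)\,d/dx$. This module is cyclic and has Gelfand--Kirillov dimension $1$. By \eqref{eq-CM}, $\gld A_t=n-1$. This proves 3). \hfill$\square$

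\end{document}
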